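\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[Singular integrals along surfaces of revolution]
{A short proof of Sato's estimates for singular integrals along surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~Sato's $L^p$ estimates for rough non-isotropic singular integrals along surfaces of revolution. A telescoping sum replaces the rough maximal function and the bootstrap used to bound it. The required Fourier decay comes directly from the curvature of an ellipsoid. For singular integrals on $\mathbb R^n$ the argument gives slightly stronger results.
\end{abstract}

\maketitle

\section{Introduction}

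Fix $n\geq 2$ and a real $n\times n$ matrix $P$ with spectrum in the open right half-plane. Put $A_t=t^P$ for $t>0$ and $\gamma=\operatorname{trace}P$. We work with the usual norm function $r$ of these dilations (see \cite{CT,R,SW}). It is continuous, it satisfies
\[
r(A_tx)=tr(x),\qquad r(x+y)\leq C(r(x)+r(y)),
\]
and $\Sigma=\{r=1\}$ is an ellipsoid centered at the origin. In particular $r$ is even. In the coordinates $x=A_t\theta$, $\theta\in\Sigma$, Lebesgue measure becomes $t^{\gamma-1}\,d\sigma(\theta)\,dt$, where $\sigma$ has a smooth density on $\Sigma$.

Our kernels are
\[
K(A_t\theta)=t^{-\gamma}h(t)\Omega(\theta),\qquad \int_\Sigma\Omega\,d\sigma=0,
\]
with $\Omega\in L^1(\Sigma)$ and $h\in\Delta_1$. Here $\Delta_s$ is defined by the norm
\[
\|h\|_{\Delta_s}=\sup_{k\in\mathbb Z}\|h\|_{L^s([2^k,2^{k+1}],\,dt/t)},
\]
which is non-decreasing in $s$ because $\log 2<1$. Let $\Gamma:[0,\infty)\to\mathbb R^m$ be a continuous curve starting at $0$. Our standing hypothesis is that
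\[
M_\Gamma g(z)=\sup_{R>0}\frac1R\int_0^R|g(z-\Gamma(t))|\,dt
\]
defines a bounded operator on each $L^p(\mathbb R^m)$, $p>1$. For Schwartz functions $f$ on $\mathbb R^n\times\mathbb R^m$ set
\begin{equation}\label{T}
Tf(x,z)=\lim_{\epsilon\to0}\int_{r(y)>\epsilon}f(x-y,z-\Gamma(r(y)))K(y)\,dy .
\end{equation}

The purpose of this note is to give a simple proof of the main theorem of Sato \cite{S}, stated next together with its principal consequence. Primes denote conjugate exponents.

\begin{theorem}\label{t1}
Let $s>1$ and $|1/p-1/2|<\min(1/s',1/2)$. There is a constant $C$ such that
\[
\|Tf\|_{L^p(\mathbb R^{n+m})}\leq \frac{C}{q-1}\|\Omega\|_q\|h\|_{\Delta_s}\|f\|_{L^p(\mathbb R^{n+m})}
\]
for all $q\in(1,2]$, $\Omega\in L^q(\Sigma)$ and $h\in\Delta_s$.
\end{theorem}

\begin{theorem}\label{t2}
For $s$ and $p$ as in Theorem~\ref{t1}, the conditions $h\in\Delta_s$ and $\int_\Sigma|\Omega|\log(2+|\Omega|)\,d\sigma<\infty$ imply that $T$ is bounded on $L^p(\mathbb R^{n+m})$.
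\end{theorem}

For Euclidean dilations and convex increasing $C^2$ profiles, Theorem~\ref{t2} is due to Al-Salman and Pan \cite{AP}. Other work on such operators includes \cite{KWWZ,LPY,L}.

The same proof applies to the operator $Sf=\mathrm{p.v.}\,K*f$ on $\mathbb R^n$.

\begin{theorem}\label{t3}
For each $p\in(1,\infty)$ there is a constant $C$ such that
\[
\|Sf\|_{L^p(\mathbb R^n)}\leq C\Big(\frac1{q-1}+\frac1{s-1}\Big)\|\Omega\|_q\|h\|_{\Delta_s}\|f\|_{L^p(\mathbb R^n)}
\]
for all $q,s\in(1,2]$, $\Omega\in L^q(\Sigma)$ and $h\in\Delta_s$.
\end{theorem}

\begin{theorem}\label{t4}
Let $\Omega$ be as in Theorem~\ref{t2}, and assume that for some $a>1$
\[
L_a(h)=\sup_{k\in\mathbb Z}\int_{2^k}^{2^{k+1}}|h(t)|\big(\log(2+|h(t)|)\big)^a\,\frac{dt}t<\infty .
\]
Then $S$ is bounded on $L^p(\mathbb R^n)$ for $1<p<\infty$.
\end{theorem}

In \cite{S}, Theorem~\ref{t3} has the product $(q-1)^{-1}(s-1)^{-1}$ in place of the sum, and Theorem~\ref{t4} requires $a>2$.

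The proof in \cite{S} follows the scheme of Duoandikoetxea and Rubio de Francia \cite{DR}, and two steps make up most of it. One bounds the maximal function of $|K|$ along the surface, by Fourier estimates and an induction over a sequence of exponents. The other obtains the Fourier decay from a theorem on oscillatory integrals along the orbits $t^P\eta$, proved with spectral projections, zero counting for differential equations and van der Corput's lemma.

We need neither step. In place of the first we prove the vector-valued inequality directly (Lemma~\ref{l2}). For widely separated scales, the terms of larger scale are essentially constant in $x$ on the scale of the current term. Translations in $x$ can then be ignored, which leaves only $M_\Gamma$ and the Hardy--Littlewood maximal operator. In place of the second we apply the Schwarz inequality in the angular variable rather than the radial one (Lemma~\ref{l1}). The only oscillatory integral that appears is then $\hat\sigma$. We have not found this route to Theorem~\ref{t1} in the literature.

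Several of the devices are borrowed. The telescoping in Lemma~\ref{l2} comes from the proofs of the dual Doob and Burkholder--Rosenthal inequalities for martingales \cite{B,G}, and the resulting bound resembles the logarithmic bounds for shifted square functions \cite{M}. Playing $L^2$ decay against slow growth in another norm is standard \cite{DR,W,HRT}. Grouping about $q'$ dyadic scales together is the idea of \cite{AP,S0,S}. The factorization of $|h|$ is that of Fan and Pan \cite{FP}, also used in \cite{AP,S}. Lemma~\ref{l1} is a $TT^*$ argument of the kind used by Tomas \cite{T}.

Section 2 contains the proofs of Theorems~\ref{t1} and \ref{t3}, except for Lemma~\ref{l1}, which is proved in Section 4. Theorems~\ref{t2} and \ref{t4} are deduced in Section 3. We write $\|U\|_{p\to p}$ for the norm of an operator $U$ on $L^p$. Constants $C$ may change from line to line. They never depend on $q$, $\Omega$, $h$, or on the integer $N$ introduced below.

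\section{Proofs of Theorems 1 and 3}

Let $B_t$ be the transpose of $A_t$, and let $\rho$ be the norm function of $\{B_t\}$. Fix $\delta>0$ smaller than the real part of every eigenvalue of $P$. Then $\|B_t\|\leq Ct^\delta$ for $t\leq1$, whence
\begin{equation}\label{rho}
|\xi|\leq C\rho(\xi)^\delta\quad\text{if }\rho(\xi)\leq1,\qquad
\rho(\xi)^\delta\leq C|\xi|\quad\text{if }\rho(\xi)\geq1 .
\end{equation}
The same holds for $r$. For a function $\phi$ on $\mathbb R^n$ put $\phi_k(x)=2^{-k\gamma}\phi(A_{2^{-k}}x)$, so that $\hat\phi_k(\xi)=\hat\phi(B_{2^k}\xi)$.

We quote two basic facts of Calder\'on--Zygmund theory for the dilations $A_t$, valid for $1<p<\infty$ (see \cite{CT,R,SW}).
\begin{enumerate}
\item[(A)] The operator $Mg(x)=\sup_{t>0}t^{-\gamma}\int_{r(y)<t}|g(x-y)|\,dy$ is bounded on $L^p$.
\item[(B)] If $\hat\psi\in C_0^\infty(\mathbb R^n\setminus\{0\})$, then $\|\sum_kc_k\psi_k*f\|_p\leq C\|f\|_p$ for all finite sums with $|c_k|\leq1$.
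\end{enumerate}
On $\mathbb R^{n+m}$ these operators, and all convolutions with functions on $\mathbb R^n$, act in the variable $x$. Both facts persist there by Fubini's theorem.

The operator in \eqref{T} is the pointwise limit of those obtained by restricting $h$ to $[2^{-j},2^j]$. By Fatou's lemma we may therefore assume, here and in Section 3, that $h$ has compact support in $(0,\infty)$. Then $Tf=\sum_k\sigma_k*f$ is a finite sum, where
\begin{equation}\label{sig}
\sigma_k*f(x,z)=\int_{2^k}^{2^{k+1}}\!\!\int_\Sigma f(x-A_t\theta,z-\Gamma(t))\,h(t)\Omega(\theta)\,d\sigma(\theta)\,\frac{dt}t .
\end{equation}

Choose an even function $\hat\varphi\in C_0^\infty(\mathbb R^n)$ with $0\leq\hat\varphi\leq1$, equal to $1$ on $\{\rho\leq1\}$ and to $0$ on $\{\rho\geq2\}$. For an integer $N\geq0$ define
\[
Q_kf=(\varphi_{k-N}-\varphi_{k+N})*f,\qquad T_Nf=\sum_kQ_k(\sigma_k*Q_kf).
\]
Thus $T_0=0$. The multiplier of $Q_k$ takes values in $[-1,1]$. It equals $1$ if $2^{1-N}\leq2^k\rho(\xi)\leq2^N$, and it vanishes if $2^k\rho(\xi)\geq2^{N+1}$. In particular
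\begin{equation}\label{rep}
Q_kf=\varphi_{k-N-1}*Q_kf .
\end{equation}
The theorems will follow from two estimates: $T_N$ converges to $T$ exponentially fast on $L^2$, and its norm on $L^p$ grows at most linearly.

\begin{proposition}\label{p1}
Let $\epsilon=\delta/2$. For $1<u\leq2$ and $N\geq0$,
\[
\|T-T_N\|_{2\to2}\leq Cu'\,2^{-\epsilon N/u'}\|\Omega\|_u\|h\|_{\Delta_u},
\]
with $C$ independent of $u$.
\end{proposition}

\begin{proposition}\label{p2}
Let $2<p<\infty$, and assume one of the following:
\begin{enumerate}
\item[(i)] $1<s\leq2$ and $1/2-1/p<1/s'$;
\item[(ii)] $s=1$ and $\Gamma\equiv0$.
\end{enumerate}
Then $\|T_N\|_{p\to p}\leq CN\|\Omega\|_1\|h\|_{\Delta_s}$ for all $N\geq0$.
\end{proposition}

The first proposition rests on the following lemma, proved in Section 4.

\begin{lemma}\label{l1}
For $1<u\leq2$, $\xi\neq0$, $b\in L^u([1,2],dt/t)$ and $\Omega\in L^u(\Sigma)$,
\[
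\left|\int_1^2\!\!\int_\Sigma e^{-2\pi i\langle A_t\theta,\xi\rangle}b(t)\Omega(\theta)\,d\sigma(\theta)\,\frac{dt}t\right|
\leq C|\xi|^{-1/(2u')}\|b\|_u\|\Omega\|_u ,
\]
where $C$ is independent of $u$, $\xi$, $b$ and $\Omega$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p1}]
Normalize $\|\Omega\|_u=\|h\|_{\Delta_u}=1$. Fix $(\xi,\eta)$ with $\xi\neq0$, and let $\lambda_k=2^k\rho(\xi)=\rho(B_{2^k}\xi)$. The number $\hat\sigma_k(\xi,\eta)$ is the integral in Lemma~\ref{l1}, with $B_{2^k}\xi$ in place of $\xi$ and with
\[
b(t)=h(2^kt)e^{-2\pi i\langle\Gamma(2^kt),\eta\rangle}.
\]
So it is $O(|B_{2^k}\xi|^{-1/(2u')})$. It is also $O(|B_{2^k}\xi|)$, since $\Omega$ has mean zero and we may subtract $1$ from the exponential. By \eqref{rho},
\[
|\hat\sigma_k(\xi,\eta)|\leq C\min(\lambda_k,\lambda_k^{-1})^{\epsilon/u'} .
\]
Hence the multiplier of $T-T_N$ is bounded in modulus by
\[
C\sum_{\lambda_k>2^N}\lambda_k^{-\epsilon/u'}+C\sum_{\lambda_k<2^{1-N}}\lambda_k^{\epsilon/u'}
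\leq\frac{C\,2^{-\epsilon N/u'}}{1-2^{-\epsilon/u'}}\leq Cu'\,2^{-\epsilon N/u'} .
\]
Plancherel's theorem finishes the proof.
\end{proof}

The next lemma is the main point. Its proof uses neither cancellation nor the Fourier transform.

\begin{lemma}\label{l2}
Let $p$, $s$, $\Gamma$ be as in Proposition~\ref{p2}, and let $\|\Omega\|_1=\|h\|_{\Delta_s}=1$. Let $N\geq1$, and let $I$ be a finite set of integers congruent to each other modulo $2N$. Then
\[
\Big\|\Big(\sum_{k\in I}|\sigma_k*\varphi_{k-N-1}*f_k|^2\Big)^{1/2}\Big\|_p
\leq C\Big\|\Big(\sum_{k\in I}|f_k|^2\Big)^{1/2}\Big\|_p
\]
for all $f_k\in L^p(\mathbb R^{n+m})$, with $C$ independent of $I$.
\end{lemma}

\begin{proof}
Put $\alpha=p/2>1$. We first note that the operator
\[
M_hg(x,z)=\sup_k\int_{2^k}^{2^{k+1}}|g(x,z+\Gamma(t))|\,|h(t)|^{2-s}\,\frac{dt}t
\]
is bounded on $L^{\alpha'}$. In case (ii), $M_hg\leq|g|$. In case (i), H\"older's inequality with exponents $s/(2-s)$ and $s'/2$ gives
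\[
M_hg\leq\big(2M_{-\Gamma}(|g|^{s'/2})\big)^{2/s'} .
\]
This suffices, because $M_{-\Gamma}$ is a reflection of $M_\Gamma$ and the condition on $p$ says that $\alpha'>s'/2$.

Let $\omega=(1+r)^{-\gamma-1}$. This function is even and integrable, and $|\varphi|\leq C\omega$. Summing over dyadic shells gives $\omega_j*|g|\leq CMg$. The quasi-triangle inequality gives
\begin{equation}\label{om}
\omega_j(x+y)\leq C\omega_j(x)\qquad\text{if }r(y)\leq2^{j+1}.
\end{equation}
Define $\mu_k$ by \eqref{sig} with $|h|^{2-s}|\Omega|$ in place of $h\Omega$. Its mass is at most $1$, since $0\leq 2-s\leq s$. For $k\in I$ set
\[
g_k=|f_k|^2,\qquad w_k=\mu_k*\omega_{k-N-1}*g_k,\qquad W_k=\sum_{l\in I,\ l>k}w_l ,
\]
and let $G=\sum_{k\in I}g_k$ and $W=\sum_{k\in I}w_k$. Both $G$ and $W$ lie in $L^\alpha$. Writing $|h|=|h|^{s/2}|h|^{1-s/2}$ and using the Schwarz inequality twice, we get
\[
|\sigma_k*\varphi_{k-N-1}*f_k|^2\leq\mu_k*|\varphi_{k-N-1}*f_k|^2\leq Cw_k .
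\]
So we have to prove that $\|W\|_\alpha\leq C\|G\|_\alpha$.

By telescoping and the mean value theorem,
\begin{equation}\label{tel}
W^\alpha=\sum_{k\in I}\big((w_k+W_k)^\alpha-W_k^\alpha\big)
\leq C\sum_{k\in I}w_k^\alpha+C\sum_{k\in I}w_kW_k^{\alpha-1}.
\end{equation}
For the first sum, Young's inequality gives
\[
\sum_{k\in I}\int w_k^\alpha\leq C\sum_{k\in I}\int g_k^\alpha\leq C\|G\|_\alpha^\alpha .
\]
For the second, observe that each term $w_l$ of $W_k$ is the convolution of a non-negative function with $\omega_{l-N-1}$, and that $l-N-1\geq k$ because $l\geq k+2N$. Thus \eqref{om} yields
\[
W_k(x+A_t\theta,z)\leq CW_k(x,z)\leq CW(x,z)\qquad(t\leq2^{k+1},\ \theta\in\Sigma).
\]
Consequently
\[
\int_{2^k}^{2^{k+1}}\!\!\int_\Sigma W_k(x+A_t\theta,z+\Gamma(t))^{\alpha-1}|h(t)|^{2-s}|\Omega(\theta)|\,d\sigma(\theta)\,\frac{dt}t
\leq CM_h(W^{\alpha-1})(x,z).
\]
The left side is the adjoint of convolution with $\mu_k$, applied to $W_k^{\alpha-1}$. Therefore
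\[
\int w_kW_k^{\alpha-1}\leq C\int(\omega_{k-N-1}*g_k)\,M_h(W^{\alpha-1})
\leq C\int g_k\,MM_h(W^{\alpha-1}).
\]
We sum over $k$ and apply H\"older's inequality. Since $MM_h$ is bounded on $L^{\alpha'}$, integration of \eqref{tel} gives
\[
\|W\|_\alpha^\alpha\leq C\|G\|_\alpha^\alpha+C\|G\|_\alpha\|W\|_\alpha^{\alpha-1}.
\]
If $\|W\|_\alpha>\|G\|_\alpha$, divide by $\|W\|_\alpha^{\alpha-1}$ to get $\|W\|_\alpha\leq2C\|G\|_\alpha$. Otherwise there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Let $N\geq1$ and $\|\Omega\|_1=\|h\|_{\Delta_s}=1$. Sort the indices $k$ with $\sigma_k\neq0$ into their $2N$ residue classes modulo $2N$, and let $I$ be one of the resulting sets. With $\psi=\varphi-\varphi_1$ we have
\[
Q_kf=\sum_{k-N\leq l<k+N}\psi_l*f ,
\]
and these ranges of $l$ are disjoint for $k\in I$. So (B) bounds $\sum_{k\in I}\pm Q_k$ uniformly, and Khintchine's inequality gives
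\begin{equation}\label{lp}
\Big\|\Big(\sum_{k\in I}|Q_kf|^2\Big)^{1/2}\Big\|_v\leq C\|f\|_v\qquad(1<v<\infty).
\end{equation}
Since $\varphi$ is even, \eqref{rep}, Lemma~\ref{l2} and \eqref{lp} imply
\begin{align*}
\Big|\sum_{k\in I}\int Q_k(\sigma_k*Q_kf)\,g\Big|
&=\Big|\int\sum_{k\in I}(\sigma_k*\varphi_{k-N-1}*Q_kf)\,Q_kg\Big|\\
&\leq C\Big\|\Big(\sum_{k\in I}|Q_kf|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_{k\in I}|Q_kg|^2\Big)^{1/2}\Big\|_{p'}\\
&\leq C\|f\|_p\|g\|_{p'} .
\end{align*}
Adding the $2N$ classes proves the proposition.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{t1} and \ref{t3}]
Consider Theorem~\ref{t1} first. We may take $s\leq2$, because for $s>2$ the range of $p$ is the same as for $s=2$ and $\|h\|_{\Delta_2}\leq\|h\|_{\Delta_s}$. We may also take $p\geq2$, because a convolution operator has the same norm on $L^p$ and $L^{p'}$. Choose $v\in(p,\infty)$ with $1/2-1/v<1/s'$, and define $\kappa\in(0,1]$ by $1/p=\kappa/2+(1-\kappa)/v$.

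Normalize $\|\Omega\|_q=\|h\|_{\Delta_s}=1$ and put $u=\min(q,s)$. Pick an integer $\nu\in[u',2u']$, and let
\[
U_j=T_{(j+1)\nu}-T_{j\nu}\qquad(j\geq0).
\]
By Propositions~\ref{p1} and \ref{p2}, $T=\sum_{j\geq0}U_j$ on $L^2$, and
\[
\|U_j\|_{2\to2}\leq Cu'\,2^{-\epsilon j},\qquad\|U_j\|_{v\to v}\leq Cu'(j+1).
\]
The Riesz--Thorin theorem now gives
\begin{equation}\label{end}
\|T\|_{p\to p}\leq Cu'\sum_{j\geq0}(j+1)2^{-\epsilon\kappa j}\leq C\max(q',s').
\end{equation}
As $\max(q',s')\leq2s'/(q-1)$, this proves Theorem~\ref{t1}.

If $\Gamma\equiv0$, repeat the argument with $v=2p$, using case (ii) of Proposition~\ref{p2} and $\|h\|_{\Delta_1}\leq\|h\|_{\Delta_s}$. We obtain \eqref{end} for every $p\in(1,\infty)$, with $C$ independent of $s$ as well. Since $T$ now acts as $S$ in the variable $x$, Theorem~\ref{t3} follows.
\end{proof}

\section{Extrapolation}

We use the classical extrapolation argument \cite[Chap.~XII]{Z}, as in \cite{S}, but with doubly exponential level sets. Let
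\[
D_1=[0,4],\qquad D_j=(2^{2^{j-1}},2^{2^j}]\quad(j\geq2),
\]
and define $q_j\in(1,2]$ by $q_j'=2^j$. On any measure space, the bound $|F|\leq2\cdot2^{2^j}$ implies
\begin{equation}\label{ex}
\|F\|_{q_j}\leq4\|F\|_1^{1/q_j}=8\|F\|_1^{1/q_j}(2^{-2^j})^{1/q_j'}\leq8(\|F\|_1+2^{-2^j}).
\end{equation}

Let $\Omega_j$ be $\Omega\chi_{\{|\Omega|\in D_j\}}$ minus its mean value, and let $h_j=h\chi_{\{|h|\in D_j\}}$. Then $\Omega=\sum\Omega_j$ in $L^1(\Sigma)$. Also $h=\sum h_j$ in $L^1(dt/t)$, because $h$ has compact support. Hence the corresponding expansions of $T$ and $S$ converge in operator norm. On $D_j$ we have $\log(2+t)\geq2^{j-1}\log2$. So \eqref{ex} shows that
\begin{gather}
\sum_j2^j\|\Omega_j\|_{q_j}\leq C+C\int_\Sigma|\Omega|\log(2+|\Omega|)\,d\sigma,\label{e1}\\
\|h_i\|_{\Delta_{q_i}}\leq C(1+L_a(h))2^{-ai}.\label{e2}
\end{gather}

Theorem~\ref{t1} gives $\|T\|_{p\to p}\leq C\|h\|_{\Delta_s}\sum_j2^j\|\Omega_j\|_{q_j}$, and Theorem~\ref{t2} follows from \eqref{e1}. Likewise, Theorem~\ref{t3} gives
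\[
\|S\|_{p\to p}\leq C\sum_{i,j}(2^i+2^j)\|h_i\|_{\Delta_{q_i}}\|\Omega_j\|_{q_j}
\leq C\Big(\sum_i2^i\|h_i\|_{\Delta_{q_i}}\Big)\Big(\sum_j2^j\|\Omega_j\|_{q_j}\Big).
\]
For $a>1$, \eqref{e1} and \eqref{e2} bound the right side independently of the truncation of $h$. This proves Theorem~\ref{t4}.

\section{An estimate for a trigonometric integral}

It remains to prove Lemma~\ref{l1}. We use the classical decay of the Fourier transform of a smooth measure on an ellipsoid \cite[Chap.~VIII, \S3]{St}:
\begin{equation}\label{dec}
|\hat\sigma(\zeta)|\leq C(1+|\zeta|)^{-(n-1)/2}\leq C|\zeta|^{-1/2}.
\end{equation}
We also need the bound
\begin{equation}\label{sep}
|t-\tau|\,|\xi|\leq C|B_t\xi-B_\tau\xi|\qquad(1\leq t,\tau\leq2).
\end{equation}
To see it, note that the matrix $(B_t-B_\tau)/(t-\tau)$ extends continuously to $[1,2]^2$, with value $t^{-1}P^*B_t$ on the diagonal. Its eigenvalues are $(t^\lambda-\tau^\lambda)/(t-\tau)$ off the diagonal and $\lambda t^{\lambda-1}$ on it, where $\lambda$ runs over the eigenvalues of $P$. None of them vanishes, since $\operatorname{Re}\lambda>0$. By compactness the inverse matrix is bounded, which is \eqref{sep}.

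\begin{proof}[Proof of Lemma~\ref{l1}]
For $\theta\in\Sigma$ let
\[
Eb(\theta)=\int_1^2e^{-2\pi i\langle\theta,B_t\xi\rangle}b(t)\,\frac{dt}t .
\]
Clearly $\|Eb\|_\infty\leq\|b\|_1$. By \eqref{dec} and \eqref{sep},
\begin{align*}
\int_\Sigma|Eb|^2\,d\sigma
&=\int_1^2\!\!\int_1^2\hat\sigma(B_t\xi-B_\tau\xi)\,b(t)\overline{b(\tau)}\,\frac{dt}t\frac{d\tau}\tau\\
&\leq C|\xi|^{-1/2}\int_1^2\!\!\int_1^2\frac{|b(t)|^2+|b(\tau)|^2}{|t-\tau|^{1/2}}\,dt\,d\tau
\leq C|\xi|^{-1/2}\|b\|_2^2 .
\end{align*}
The Riesz--Thorin theorem gives $\|Eb\|_{u'}\leq C|\xi|^{-1/(2u')}\|b\|_u$, uniformly for $1<u\leq2$. The integral in the lemma equals $\int_\Sigma\Omega\,Eb\,d\sigma$, so H\"older's inequality completes the proof.
\end{proof}

\end{document}
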